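# Optimal Flux Cancellation in Quantum Monte Carlo for Lattice Anyons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetic field that minimizes the statistical noise of random-walk quantum Monte Carlo for anyons on the half-filled square lattice. For every exchange angle and every nearest-neighbor repulsion, the best of all fields, uniform or not, is the one that cancels the mean statistical flux. This is exact on a finite cylinder at every temperature, and holds up to a boundary term with free boundaries. At zero temperature, uncancelled flux raises the exponential growth rate of the noise by an extensive amount, which no choice of gauge can recover.

---

Magnetic fields and fractional statistics both attach phases to the paths of a many-particle system. In a quantum Monte Carlo (QMC) simulation these phases make the weights cancel, and the signal is eventually lost in the noise. The two sources of phase can also work against each other, so an external field may make anyons easier to simulate.

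Zhang, Canright and Barnes [1] introduced a diffusion algorithm for such problems. They found that its noise depends on the gauge, and that a field opposing the statistical flux reduces it. Their evidence for the second effect was a simulation of four fermions on sixteen sites. The best field for general statistics, and the survival of the gain in large systems, were left open.

Here we settle both questions at half filling. The first answer extends Lieb's flux-phase theorem [2] from fermions to all Abelian statistics. The second comes from a strict form of the reflection inequality that holds at any interaction strength.

Consider a rectangle of $L$ columns and $W$ rows, both even and at least 4, with $V=LW$ sites and free boundaries. We represent the anyons as hard-core bosons:

$$
H=-\sum_{\langle xy\rangle}\big(e^{i\phi_{xy}}b_y^\dagger b_x+{\rm H.c.}\big)+U\sum_{\langle xy\rangle}s_xs_y,\qquad s_x=n_x-\tfrac12,\quad U\ge0. \tag{1}
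$$

The phase $\phi_{xy}$ is an external Peierls phase plus $\theta/\pi$ times the sum of the signed angles that the hop $x\to y$ subtends at the other particles. This is the continuous gauge of Ref. [1], and a counterclockwise exchange gives $e^{i\theta}$.

Let $\Phi_p$ be the external flux through plaquette $p$. At half filling the mean statistical flux per plaquette is $\theta$, so the uncancelled flux is

$$
\delta_p=\Phi_p+\theta .
$$

We write $E(\Phi)$ for the lowest energy with $N=V/2$ particles. A star refers to the cancelling field $\delta\equiv0$.

In the continuous-time limit of the algorithm, a walk starts at a configuration $Z_0$ and makes each allowed hop at unit rate. Its weight $w$ is the product of the hopping phases and $\exp\int_0^\tau(r-v)\,d\tau'$, where $r$ counts the allowed hops and $v$ is the interaction energy. The mean weight is $\langle w\rangle=\sum_Z\langle Z|e^{-\tau H}|Z_0\rangle$. The relative variance is $\mathcal N-1$, where $\mathcal N=\langle|w|^2\rangle/|\langle w\rangle|^2$.

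The distribution of $|w|$ does not depend on the statistics, the field or the gauge. Moreover $\langle w\rangle=(\zeta+o(1))e^{-\tau E(\Phi)}$, and a gauge transformation changes only the overlap $\zeta$. A run that finds the ground state must have $\zeta\neq0$. Comparing such a run at the cancelling field with a run in any field and any gauge gives

$$
\liminf_{\tau\to\infty}\frac1\tau\ln\frac{\mathcal N_\Phi}{\mathcal N_*}\ \ge\ 2\,[E(\Phi)-E_*]. \tag{2}
$$

At inverse temperature $\beta$, the average phase of closed world lines is the partition function $\mathcal Z$ divided by its value for bosons in zero field. These relations are standard [3]. Our task is to minimize $E$ and maximize $\mathcal Z$ over all fields.

Although the gauge cannot change the rate in (2), a suitable gauge makes this optimization possible. For $\mathbf r\ne0$ let $f(\mathbf r)=\arctan(r_2/r_1)$ if $r_1\neq0$, and $f=0$ otherwise. This function is even. Along a unit step avoiding the origin, $\arg\mathbf r$ and $f$ have equal increments, except for horizontal steps that start or end on $r_1=0$. For a rightward step of that kind, the increment of $\arg\mathbf r-f$ is $-\frac\pi2\,{\rm sgn}\,r_2$.

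The gauge function $(\theta/\pi)\sum_{\rm pairs}f$ therefore removes the statistical phase from vertical hops. A hop from $(i,j)$ to $(i+1,j)$ retains the phase

$$
\frac\theta2\sum_k{\rm sgn}(k-j)(n_{ik}+n_{i+1,k})=\frac\theta2(S_{ij}+S_{i+1,j})+\frac\theta2(W+1-2j),
$$

where $S_{ij}=\sum_k{\rm sgn}(k-j)s_{ik}$. The last term adds flux $\theta$ to every plaquette. Define

$$
X_{ij}=b_{ij}\,e^{i\theta S_{ij}/2},\qquad \bar X_{ij}=b^\dagger_{ij}\,e^{i\theta S_{ij}/2},\qquad Y_{ij}=b^\dagger_{i,j+1}b_{ij}.
$$

After an ordinary gauge transformation removes the external phases from the vertical bonds,

$$
H=-\sum_{ij}(Y_{ij}+Y_{ij}^\dagger)-\sum_{ij}\big(e^{ia_{ij}}X_{ij}\bar X_{i+1,j}+{\rm H.c.}\big)+U\sum_{\langle xy\rangle}s_xs_y, \tag{3}
$$

with $a_{ij}-a_{i,j+1}=\delta_{ij}$. The cancelling field is $a\equiv0$. Identifying column $L+1$ with column 1 puts the anyons on a cylinder, where $a$ also specifies the flux along the axis.

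Operators in different columns commute. Within a column, for $j\neq k$ and $\sigma={\rm sgn}(k-j)$, the identity $e^{i\alpha s}b=e^{-i\alpha}b\,e^{i\alpha s}$ gives

$$
\begin{gathered}
X_jX_k=e^{-i\theta\sigma}X_kX_j,\qquad X_j^\dagger X_k=e^{i\theta\sigma}X_kX_j^\dagger,\qquad [X_j,\bar X_k]=[X_j^\dagger,\bar X_k]=0,\\
X_j^\dagger X_j+X_jX_j^\dagger=1,\qquad X_{j+1}^\dagger X_j=e^{-i\theta/2}Y_j .
\end{gathered}\tag{4}
$$

Also, $X_j$ commutes with $s_k$ and with every vertical hop not containing site $j$.

Let $\Theta$ be the antiunitary that interchanges occupied and empty sites and conjugates coefficients in the occupation basis. Write $\bar A=\Theta A\Theta$. Then $\bar s=-s$ and $\bar Y=Y^\dagger$, and the notation $\bar X$ agrees with the definition above. Thus each horizontal hop is an operator in one column times its own image under $\Theta$ in the next. Applying $\Theta$ to (4) gives the relations for $\bar X$.

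We now turn to the external flux. Our two results hold for all $\theta$ and all $U\ge0$.

**(I)** *On the half-filled cylinder, every field satisfies*

$$
\mathcal Z(\Phi)\le \mathcal Z_*\quad\text{for all }\beta>0,\qquad\qquad E(\Phi)\ge E_* . \tag{5}
$$

**(II)** *There is a constant $c>0$, depending only on $U$, such that on the rectangle, for every field and every particle number,*

$$
H\ \ge\ E_*+c\sum_p\sin^6\frac{\delta_p}{2}-E_\partial,\qquad E_\partial=\Big(2+\frac U2\Big)\max(L,W). \tag{6}
$$

Call the $W$ bonds between two adjacent columns a *seam*. Cut the cylinder along two opposite seams, which we may label $L/2$ and $L$, and identify the halves by the mirror $i\leftrightarrow L+1-i$. Then

$$
H=h_1\otimes1+1\otimes\bar h_2-\sum_k\big(e^{ia_k}O_k\otimes\bar O_k+{\rm H.c.}\big)-U\sum_ks_k\otimes\bar s_k . \tag{7}
$$

Here $k$ labels a cut bond and its end site in the first half. The operator $O_k$ is an $X$ in column $L/2$ and an $\bar X$ in column 1.

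For $r=1,2$, the *doubled* Hamiltonian $H_r$ is (7) with $h_r$ on both sides and all $a_k=0$. It is again of the form (3), since a seam with phases $a$ reflects into one with phases $-a$.

We use the following doubling argument [2,4] three times. Let each seam carry data from a compact set, and call a seam *plain* if its data vanish. Doubling reflects the data of one half, preserves plainness, and makes both cut seams plain. Suppose a continuous function $\Xi$ of the data satisfies

$$
\Xi\ge\tfrac12(\Xi_1+\Xi_2)\quad\text{for every cut}, \tag{8}
$$

where $\Xi_1,\Xi_2$ are its values on the doubled systems. Then $\Xi$ is minimal when all seams are plain.

To see this, take a minimizer with the greatest number of plain seams, and suppose one seam is not plain. Cut through it. By (8), both doubled systems are minimizers. If the halves contain $m_1$ and $m_2$ plain interior seams, the doubled systems have $2m_1+2$ and $2m_2+2$ plain seams. The original has at most $m_1+m_2+1$, a contradiction.

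To prove (I), note that the projector on half filling is $\sum_m\Pi_m\otimes\bar\Pi_m$, where $\Pi_m$ projects on $m$ particles in one half. Expanding $e^{-\beta H}$ in the cut terms of (7) gives

$$
\mathcal Z=\sum_m\int d\omega\;e^{i\chi(\omega)}\,T_1(m,\omega)\,T_2(m,\omega)^*,
$$

$$
T_r(m,\omega)={\rm Tr}\big[\Pi_m\,e^{-(\beta-\tau_n)h_r}O^{(n)}\cdots O^{(1)}e^{-\tau_1h_r}\big].
$$

A history $\omega$ lists ordered times $\tau_1<\dots<\tau_n$ and operators $O^{(l)}$ chosen from $O_k$, $O_k^\dagger$ and $\sqrt U s_k$. The measure $d\omega$ is positive, and $\chi$ is a sum of phases $\pm a_k$. The Schwarz inequality gives $\mathcal Z^2\le\mathcal Z_1\mathcal Z_2$. Hence $\Xi=-\ln\mathcal Z$ obeys (8), which proves the first part of (5). The second follows as $\beta\to\infty$.

The proof of (II) requires a measure of what the Schwarz inequality loses. From now on we allow all particle numbers, and $E_{\min}$ denotes the lowest eigenvalue over all of them.

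Following Ref. [5], write a normalized state as $\sum M_{\alpha\beta}|\alpha\rangle\otimes\Theta|\beta\rangle$. Then $\langle A\otimes\bar B\rangle={\rm Tr}(M^\dagger AMB^\dagger)$. Put $\rho_1=MM^\dagger$, $\rho_2=M^\dagger M$ and $M=\rho_1^{1/2}\Gamma$ with $\Gamma$ unitary. In the eigenbasis of $\rho_1$, with eigenvalues $p_\alpha$,

$$
e^{ia_k}\langle O_k\otimes\bar O_k\rangle=\sum_{\alpha\beta}\sqrt{p_\alpha p_\beta}\,(O_k)_{\alpha\beta}(O_k')^*_{\alpha\beta},\qquad O_k'=e^{-ia_k}\Gamma O_k\Gamma^\dagger . \tag{9}
$$

The pair $(\rho_1,O'_k)$ is unitarily equivalent to $(\rho_2,O_k)$, up to a phase.

Define $K(\rho;O)={\rm Tr}(\rho^{1/2}O\rho^{1/2}O^\dagger)$. For any density matrix $\rho$, the trial state $M=\rho^{1/2}$ gives

$$
\mathcal E_r(\rho)\equiv2\,{\rm Tr}\,\rho h_r-2\sum_kK(\rho;O_k)-U\sum_kK(\rho;s_k)\ \ge\ E_{\min}(H_r). \tag{10}
$$

The Schwarz inequality applied to (9), and to its analog for $s_k$, gives $\langle H\rangle\ge\frac12[\mathcal E_1(\rho_1)+\mathcal E_2(\rho_2)]$. In particular $H_*$ has a ground state with $M\ge0$. This state overlaps the vector $M=1$, which is half filled. Hence $E_{\min}(H_*)=E_*$ on the cylinder.

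We improve this estimate by adding local noise to $\rho_r$ before using it as a trial state. Choose $0\le\lambda_k\le1$, and set

$$
\kappa=24+4U,\qquad D_k=O_k-O_k',\qquad d_k^2={\rm Tr}\,\rho_1D_k^\dagger D_k .
$$

We shall show that

$$
\langle H\rangle\ \ge\ \tfrac12\big[E_{\min}(H_1)+E_{\min}(H_2)\big]+\sum_k\big(\Delta_k-\kappa\lambda_k^3\big),\qquad \Delta_k=\frac{\lambda_k^2d_k^2}{\pi}. \tag{11}
$$

If the hopping on a cut bond $k$ is deleted from $H$, but kept in $H_1$ and $H_2$, then (11) holds with $\Delta_k=2\lambda_k^2/\pi$ for that bond. We also allow the $h_r$ to have deleted horizontal hops and altered complex vertical amplitudes, of modulus at most 2 in the columns next to the cut.

The derivation starts from the Pusz–Woronowicz representation [6] of $K$. For $\nu>0$, let

$$
F_\nu(\rho;O)=\min_{A+B=O}\Big[{\rm Tr}\,\rho A^\dagger A+\frac1\nu{\rm Tr}\,\rho BB^\dagger\Big]=\sum_{\alpha\beta}\frac{p_\alpha p_\beta}{p_\alpha+\nu p_\beta}|O_{\alpha\beta}|^2 , \tag{12}
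$$

where now $p_\alpha$ are the eigenvalues of $\rho$ and $0/0$ means 0. The second form follows by minimizing each matrix element separately. Integration gives $K=\pi^{-1}\int_0^\infty F_\nu\,\nu^{-1/2}d\nu$.

With $\epsilon_k=\lambda_k^3$, define

$$
\mathcal C_k\rho=(1-\epsilon_k)\rho+\epsilon_k\big(O_k\rho O_k^\dagger+O_k^\dagger\rho O_k\big),\qquad \tilde\rho=\Big(\prod_k\mathcal C_k\Big)\rho .
$$

By (4), these maps preserve the trace and commute with one another. They have two further properties.

First, *noise at other sites cannot decrease $F_\nu$*. Let a trace-preserving map $\rho\mapsto\sum_lR_l\rho R_l^\dagger$ satisfy $R_lO=q_lOR_l$ with $|q_l|=1$. Given $A+B=O$, put $A'=\sum_lq_lR_l^\dagger AR_l$ and define $B'$ likewise. Then $A'+B'=O$. Since $\sum_lR_l^\dagger R_l=1$, we also have

$$
A'^\dagger A'\le\sum_lR_l^\dagger A^\dagger AR_l,\qquad B'B'^\dagger\le\sum_lR_l^\dagger BB^\dagger R_l .
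$$

By (12), the map does not decrease $F_\nu(\,\cdot\,;O)$. By (4), this applies to $\mathcal C_l$ with $O=O_k$, $O_k^\dagger$ or $s_k$ whenever $l\neq k$.

Second, *noise at the same site nearly saturates $F_\nu$ at small $\nu$*. Drop the index $k$, suppose $\epsilon>0$, and put $n={\rm Tr}\,\rho O^\dagger O$. We claim that

$$
F_\nu(\mathcal C\rho;O)\ge(1-\epsilon)F_\nu(\rho;O),\qquad F_\nu(\mathcal C\rho;O)\ge(1-\epsilon)\,n-\nu/\epsilon . \tag{13}
$$

The first bound follows from $\mathcal C\rho\ge(1-\epsilon)\rho$, and it also holds with $s_k$ in place of $O$. For the second, $A+B=O$ and $2\,{\rm Re}\,{\rm Tr}\,\rho O^\dagger A\le n+{\rm Tr}\,\rho A^\dagger A$ imply

$$
n\le{\rm Tr}\,\rho A^\dagger A+2|{\rm Tr}\,\rho O^\dagger B|.
$$

The Schwarz inequality gives

$$
2|{\rm Tr}\,\rho O^\dagger B|\le\frac\epsilon\nu{\rm Tr}(O\rho O^\dagger BB^\dagger)+\frac\nu\epsilon .
$$

Multiply the first of these by $1-\epsilon$, insert the second, and use $\mathcal C\rho\ge(1-\epsilon)\rho+\epsilon O\rho O^\dagger$ in (12). This proves (13).

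Now replace $F_\nu$ by $n$ for $\nu<\lambda^4$ in the integral for $K$, and call the result $G(\rho;O)$. Since $pq/(p+\nu q)\le q$, it has the form

$$
G=\sum_{\alpha\beta}\mu_{\alpha\beta}|O_{\alpha\beta}|^2,\qquad \mu_{\alpha\beta}\ge\sqrt{p_\alpha p_\beta},\qquad \mu_{\alpha\beta}\ge\frac{2\lambda^2}{\pi}p_\beta . \tag{14}
$$

By (4), $K\le\frac12$, so $G\le\frac12+\frac2\pi$. Apply the second bound of (13) below $\nu=\lambda^4$ and the first above it, and then apply the other maps $\mathcal C_l$. We obtain

$$
K(\tilde\rho;O)\ge(1-\lambda^3)\,G(\rho;O)-\frac{2\lambda^3}{3\pi}\ge G(\rho;O)-2\lambda^3 . \tag{15}
$$

For $\lambda=0$ this follows from the first property alone.

Write $G_r=G(\rho_r;O)$. Equations (9) and (14) give

$$
\begin{aligned}
G_1+G_2-2\,{\rm Re}\,e^{ia}\langle O\otimes\bar O\rangle
&=\sum_{\alpha\beta}\Big[\sqrt{p_\alpha p_\beta}\,|D_{\alpha\beta}|^2+\big(\mu_{\alpha\beta}-\sqrt{p_\alpha p_\beta}\big)\big(|O_{\alpha\beta}|^2+|O'_{\alpha\beta}|^2\big)\Big]\\
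&\ge\frac12\sum_{\alpha\beta}\mu_{\alpha\beta}|D_{\alpha\beta}|^2\ \ge\ \frac{\lambda^2d^2}{\pi}.
\end{aligned}
$$

For a deleted bond, (14) instead gives $G_1+G_2\ge(2\lambda^2/\pi)\,{\rm Tr}(\rho_1+\rho_2)O^\dagger O$. Interchanging $O$ and $O^\dagger$ changes neither $K$ nor $\mathcal C$, so by (4) we may assume that this trace is at least 1. In either case, (15) shows that the hopping energy of bond $k$ is at least

$$
-K(\tilde\rho_1;O_k)-K(\tilde\rho_2;O_k)+\Delta_k-4\lambda_k^3 .
$$

It remains to bound the cost of the noise. By (4), $O_k$ commutes with every term of $h_r$ not containing site $k$, so the adjoint of $\mathcal C_k$ leaves those terms fixed. The terms containing $k$ have total norm at most $5+3U/4$, and each changes by at most $2\epsilon_k$ times its norm. The adjoint maps are contractions, so

$$
{\rm Tr}\,\tilde\rho_rh_r\le{\rm Tr}\,\rho_rh_r+(10+3U/2)\sum_k\lambda_k^3 .
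$$

Finally, $K(\rho;s_k)\le\frac14$, and the two properties above give $K(\tilde\rho;s_k)\ge K(\rho;s_k)-\lambda_k^3/4$. The total loss on bond $k$ is at most $(4+20+3U+U/4)\lambda_k^3\le\kappa\lambda_k^3$. Applying (10) to $\tilde\rho_1$ and $\tilde\rho_2$ proves (11).

We draw two consequences from (11). The first is that *removing hops costs energy*. Let $H_J$ be $H$ with the hopping deleted on a set $J$ of horizontal bonds. Take $\lambda_k=1/(\pi\kappa)$ on the deleted cut bonds and $\lambda_k=0$ on the others. Each deleted cut bond then contributes $c_1=1/(\pi^3\kappa^2)$ to (11). Counting deletions among the seam data, we see that $\Xi=E_{\min}(H_J)-c_1|J|$ obeys (8). Therefore

$$
H_J\ge E_*+c_1|J| . \tag{16}
$$

The second consequence is that *the two vertical sides of a plaquette must carry nearly the same amplitude*. Their gauge-covariant difference is

$$
Q_{ij}=Y_{ij}-e^{-i\delta_{ij}}Y_{i+1,j}.
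$$

Add sources $\sum(g_{ij}Q_{ij}+{\rm H.c.})$ with $|g_{ij}|\le1$, and count them among the seam data. Sources on interior seams belong to the $h_r$. They reflect into sources of the same form, with $g$ replaced by $-ge^{-i\delta}$.

On either cut seam, the last identity of (4) and the definition of $O'$ give

$$
|\langle Q_j\rangle|=\big|{\rm Tr}\,\rho_1\big(O_{j+1}^\dagger O_j-O_{j+1}'^{\,\dagger}O_j'\big)\big|
=\big|{\rm Tr}\,\rho_1\big(D_{j+1}^\dagger O_j+O_{j+1}'^{\,\dagger}D_j\big)\big|\le d_{j+1}+d_j .
$$

The sources on that seam thus contribute at least $-2\sum_j\gamma_jd_j$, where $\gamma_j=|g_{j-1}|+|g_j|$ and $g_0=g_W=0$. Choose $\lambda_j=(\gamma_j/2)^{2/5}$. Completing the square and using convexity,

$$
\frac{\lambda_j^2d_j^2}{\pi}-2\gamma_jd_j\ge-4\pi\lambda_j^3,\qquad \sum_j\lambda_j^3\le\sum_j|g_j|^{6/5}.
$$

With $C=\kappa+4\pi$, the lowest eigenvalue plus $C\sum|g_{ij}|^{6/5}$ therefore obeys (8). Hence

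$$
H+\sum_{ij}(g_{ij}Q_{ij}+{\rm H.c.})\ \ge\ E_*-C\sum_{ij}|g_{ij}|^{6/5}. \tag{17}
$$

We can now return to free boundaries. Closing the rectangle with a plain seam adds an operator of norm at most $(1+U/4)W$. So (16) and (17) hold on the rectangle, with its own $E_*$, once $E_\partial$ is subtracted from their right sides. The same comparison turns (5) into $\mathcal Z(\Phi)\le e^{\beta E_\partial}\mathcal Z_*$.

A quarter turn of the rectangle preserves $\theta$ and the plaquette fluxes in (1). Diagonal gauge transformations are compatible with the deletion of hops. Thus (16), with the same correction, also holds for sets of vertical bonds.

Take any normalized state on the rectangle, and put $\Lambda=\langle H\rangle-E_*+E_\partial$. For each vertical bond let $y=\langle Y\rangle$, so that $|y|\le\frac12$. For each plaquette let $q=|\langle Q\rangle|\le1$. Let $J$ be the set of vertical bonds with ${\rm Re}\,y<c_1/4$. Then

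$$
\sum_pq^6\le C^5\Lambda,\qquad 2\sum_{\rm bonds}(|y|-{\rm Re}\,y)\le\Lambda,\qquad |J|\le\frac{2\Lambda}{c_1}. \tag{18}
$$

The first bound is (17) with $g=-\langle Q\rangle^*q^4/C^5$. For the second, change the phase of each vertical hop so that its expectation becomes $|y|$. This is another external field, to which (17) with $g=0$ applies. For the third, deleting the hops in $J$ raises $\langle H\rangle$ by at most $c_1|J|/2$, and we compare with (16).

Put $u=\big|y-|y|\big|$. Then $u\le1$ and $u^2=2|y|(|y|-{\rm Re}\,y)\le|y|-{\rm Re}\,y$. For a plaquette with vertical sides $y$ and $y'$,

$$
2|y|\,\Big|\sin\frac\delta2\Big|\le\big||y|-e^{-i\delta}|y'|\big|+\big||y'|-|y|\big|\le2q+u+u' .
$$

If the left side of the plaquette is not in $J$, then $2|y|\ge c_1/2$. There are at most $|J|$ other plaquettes. Take sixth powers and use (18), noting that each bond borders at most two plaquettes:

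$$
\sum_p\sin^6\frac{\delta_p}2\le\Big[\frac2{c_1}+3^5\Big(\frac2{c_1}\Big)^6\big(64C^5+1\big)\Big]\Lambda .
$$

This proves (II), with $1/c$ equal to the expression in square brackets.

The consequences for simulation follow from (2). On the cylinder, no combination of field and gauge gives a smaller growth rate of the noise than the cancelling field. On the rectangle,

$$
\liminf_{\tau\to\infty}\frac1\tau\ln\frac{\mathcal N_\Phi}{\mathcal N_*}\ \ge\ 2c\sum_p\sin^6\frac{\Phi_p+\theta}{2}-2E_\partial . \tag{19}
$$

In particular, for any $\theta\not\equiv0\pmod{2\pi}$ and both sides large, the noise in zero field exceeds that in the cancelling field by a factor exponential in $\tau V$. In the thermodynamic limit, $\Phi\equiv-\theta\pmod{2\pi}$ is the only optimal uniform field.

Approximate cancellation remains necessary near half filling. Let $N=L'W/2$, with $L'$ even and $4\le L'\le L$, and let $E_*'$ refer to the first $L'$ columns. The remaining terms of $H_*$ have norm at most $\eta=(2+U/2)(L-L')W$. Leaving the other columns empty gives an $N$-particle state of energy at most $E_*'+\eta$. Applying (6) to the smaller rectangle gives $E_*\ge E_*'-E_\partial-\eta$. By (6), every field whose $N$-particle ground energy is no higher than that of the cancelling field satisfies

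$$
c\sum_p\sin^6\frac{\delta_p}2\le(4+U)(V-2N)+2E_\partial .
$$

In summary, exact cancellation of the mean statistical flux is the best possible choice of field at half filling, for all Abelian statistics and any repulsion $U$. The gain is exponential in the space-time volume, and cannot be reproduced by a change of gauge.

These results have limits. The constant $c$ is extremely small, so (19) fixes the scaling of the gain but is not a useful numerical estimate. We do not claim that the sixth power is sharp. The cancellation is also incomplete: a particle circling an otherwise empty plaquette still acquires the phase $-\theta$. For $\theta\not\equiv0$, the strict diamagnetic inequality [7] then places $E_*$ above the bosonic energy on every finite lattice, so a phase problem remains.

Several earlier works bear on this problem. The interplay of statistics and flux was studied numerically in Refs. [1,8], the flux-phase conjecture for fermions goes back to Ref. [9], and lattice string constructions for anyons appear in Ref. [10]. At $\theta=0$, result (I) is the diamagnetic inequality. At $\theta=\pi$ it is the theorem of Lieb [2], refined by Macris and Nachtergaele [11]. Reflection positivity has also been established for parafermions and other graded algebras [12]. To our knowledge, the optimal field for mobile anyons of intermediate statistics had not been determined.

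Extensive penalties for wrong flux are known for free fermions. Goller and Porta [13] obtained one for $\mathbb Z_2$ fields. Q. Zhang [14] obtained a quadratic one for continuous fields, and also treated fillings $1/3$, $1/4$ and $1/5$. For free fermions that bound has a better exponent than (6). Both proofs use single-particle spectra or determinants, which are unavailable for anyons and for interacting fermions. Result (II) covers both of these cases.

The monotonicity of $K$ used above belongs to the theory of Wigner, Yanase, Lieb and Uhlmann [6,15]. Equation (17) is modeled on Gaussian domination [4]. The new ingredients are the factorization (3) and the strict reflection inequality (11).

We end with some extensions and open problems. The proof of (I) is unchanged if the horizontal bonds with $i+j$ odd are removed, because reflections preserve the parity of a seam. This gives the optimal flux $-2\theta$ per hexagon on the honeycomb lattice. Inequality (11) uses only the algebra (4) and locality, so it may give uniqueness of the optimal flux in other reflection-positive models. The optimal field for anyons far from half filling is still unknown, as is the dependence of the residual noise on $\theta$.

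---

[1] L. Zhang, G. Canright and T. Barnes, *Simulating 'Complex' Problems with Quantum Monte Carlo*, arXiv preprint (November 1993).

[2] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[3] M. Troyer and U.-J. Wiese, Phys. Rev. Lett. **94**, 170201 (2005); J. S. Spencer, N. S. Blunt and W. M. C. Foulkes, J. Chem. Phys. **136**, 054110 (2012); I. Hen, arXiv:2012.02022.

[4] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[5] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[6] W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **8**, 159 (1975).

[7] W. Nie, H. Katsura and M. Oshikawa, arXiv:1401.2090, Theorem 4.

[8] G. S. Canright, S. M. Girvin and A. Brass, Phys. Rev. Lett. **63**, 2291 (1989).

[9] Y. Hasegawa, P. Lederer, T. M. Rice and P. B. Wiegmann, Phys. Rev. Lett. **63**, 907 (1989).

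[10] E. Fradkin, Phys. Rev. Lett. **63**, 322 (1989); Y. Hatsugai, M. Kohmoto and Y.-S. Wu, Phys. Rev. B **43**, 2661 (1991).

[11] N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[12] A. Jaffe and F. L. Pedrocchi, Commun. Math. Phys. **337**, 455 (2015); A. Jaffe and B. Janssens, J. Funct. Anal. **272**, 3506 (2017).

[13] L. Goller and M. Porta, arXiv:2501.10065.

[14] Q. Zhang, *Lieb's optimal flux problem at quarter filling on the square lattice*, arXiv:2612.30156.

[15] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); E. H. Lieb, Adv. Math. **11**, 267 (1973); A. Uhlmann, Commun. Math. Phys. **54**, 21 (1977).
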